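\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\ddb}{\ii\partial\bar\partial}

\title{\textbf{Resolved Punctures on $\mathcal{N}=1$ Horizons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The known AdS$_5$ duals of $\mathcal{N}=1$ theories of class $\mathcal{S}$ represent a puncture by a conical defect on the Riemann surface. This is exact only when the Young diagram of the puncture is a rectangle. We prove that eleven-dimensional supergravity has compact $\mathcal{N}=1$ solutions with punctures labelled by arbitrary Young diagrams, for an open interval of twists around the $\mathcal{N}=2$ twist. The solutions have quantized flux and are smooth apart from the $A_{k-1}$ singularities that carry the flavor symmetry. The BPS equation has exactly two obstructions, and removing them amounts to $a$-maximization. The central charges agree with the anomaly polynomial at order $N^3$, where the conical approximation fails for every non-rectangular diagram.
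\end{abstract}

\tableofcontents

\section{Introduction}

Wrapping $N$ M5-branes on a Riemann surface $\C$ produces the four-dimensional SCFTs of class $\mathcal{S}$ \cite{Gaiotto}. They are labelled by the surface, by a topological twist and by a collection of punctures, and at large $N$ they should be dual to AdS$_5$ solutions of eleven-dimensional supergravity. For a surface without punctures these solutions were found for two special twists in \cite{MN} and for general twists in \cite{BBBW}. A regular puncture is specified by a Young diagram with $N$ boxes. When the twist preserves $\mathcal{N}=2$ supersymmetry, Gaiotto and Maldacena \cite{GM} identified it with a line source for the $\mathrm{SU}(\infty)$ Toda equation of \cite{LLM}. The strength of the source varies along the line, and this variation records the diagram.

Much less is known for $\mathcal{N}=1$ twists. Bah \cite{Bah13,Bah15} reduced the BPS equations of \cite{GMSW} to a Monge-Amp\`ere equation and analyzed it near a source, leaving the global problem open. Bobev, Bomans and Gautason \cite{BBG} obtained global solutions for general twists by uplifting conical solutions of the Liouville equation. These are exact for rectangular diagrams. For any other diagram with $r$ rows they proposed a cone of angle $2\pi r/N$ as a large $N$ approximation. The spindle solutions of \cite{FGMS,BC} likewise contain only unresolved orbifold points. Anomaly inflow \cite{BBMN} and equivariant localization \cite{BGS,CLS} give access to general punctures, and \cite{CLS} computes the $\mathcal{N}=1$ central charge for arbitrary diagrams, but these methods assume that a solution exists. As far as we know, no global solution with a non-rectangular puncture and an $\mathcal{N}=1$ twist has been constructed. Our goal is to prove that such solutions exist.

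Our strategy is to start from the $\mathcal{N}=2$ background with the desired punctures and to turn on the twist as a continuous parameter. The difficulty is that the linearized BPS equation is a Laplace equation with the non-integrable weight $\sigma^{-4}$, where $\sigma$ vanishes on a hypersurface in the internal space. It has no maximum principle and no positive energy. We show that it is nevertheless Fredholm of index zero. We also find an angular derivative which, applied twice, turns it into an equation with positive energy on every Gaiotto-Maldacena background. This leaves two zero modes and two obstructions. One obstruction fixes the area of $\C$ and the other fixes the R-symmetry, in the same way as volume minimization does in Sasaki-Einstein geometry \cite{MSY}. The implicit function theorem then gives exact solutions, and passing to finite covers of $\C$ makes the twist integral.

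The solutions realize the central charges predicted in \cite{CLS} and by the anomaly polynomial. Two limitations should be stated at once. The interval of twists that we reach is not explicit, and all non-rectangular punctures must extend in the same transverse direction. For rectangular punctures the solutions of \cite{BBG} have neither restriction.

In Section~\ref{sec:setup} we state the result and put the BPS equation in a form which is regular at the punctures. Section~\ref{sec:anomaly} recalls the field theory prediction. We prove existence in Section~\ref{sec:twist} and compute fluxes and central charges in Section~\ref{sec:flux}. The three appendices contain the derivation of the BPS equation, the construction of the $\mathcal{N}=2$ backgrounds, and the proof of the Fredholm property.

\section{Resolved punctures}\label{sec:setup}

\subsection{Young diagrams and twists}

Let $\C$ be a closed Riemann surface of genus $\mathbf{g}\geq2$ with finitely many punctures $x_j$. Suppose that the diagram at a puncture has $r_i$ rows of length $n_i$, with $n_1>\dots>n_I\geq1$. Set $n_{I+1}=0$, $y_0=0$ and
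\begin{equation}
k_i=n_i-n_{i+1}\,,\qquad y_i=\frac1N\sum_{l\leq i}n_lr_l\,,\qquad \ell(y)=1-\frac1{n_i}\quad\text{for}\quad y_{i-1}<|y|<y_i\,.
\end{equation}
The flavor symmetry is $\mathrm{S}(\prod_i\mathrm{U}(k_i))$. The step function $\ell$ is non-increasing on $[0,1]$, and we call it the shape of the diagram. We take $N$ large at fixed shape by repeating every row the same number of times. We will need
\begin{equation}
\chi(y)=2\mathbf{g}-2+\sum_j\ell_j(y)\,,\qquad \chi_0=\int_0^1\chi\,\dd y\,,\qquad \chi_*=\frac32\int_0^1(1-y^2)\chi\,\dd y\,.
\end{equation}
The normal bundle of the branes is $L_1\oplus L_2$, and the punctures extend along $L_1$. The twist is the degree of $L_2$, which vanishes in the $\mathcal{N}=2$ theory. We denote the rotation of $L_a$ by $\partial_a$. Our main result is the following.

\medskip
\noindent\emph{There is a $t_0>0$, depending only on $\C$ and on the positions and shapes of the punctures, with this property. Let $\C'\to\C$ be an unramified cover of degree $d$, with the diagram of $x_j$ placed at each preimage of $x_j$. Let $q$ be an integer such that $t=q/d$ obeys $|t|<t_0$. Then eleven-dimensional supergravity has a supersymmetric warped solution $\mathrm{AdS}_5\times M$, with $M$ compact, describing $N$ M5-branes on $\C'$ with $\deg L_2=q$. All fields are smooth, except that each $k_i>1$ gives a $\mathbf{C}^2/\mathbf{Z}_{k_i}$ orbifold singularity along a two-sphere. The flux is quantized, with $N$ units through the $S^4$ fibre and $r_i$ units through the four-cycles over each puncture. The R-symmetry is proportional to $\alpha\partial_1+\beta\partial_2$, where $\alpha$ is the local maximum of
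\begin{equation}\label{A}
A(\alpha)=\tfrac13\,\alpha\beta\left[\beta(\chi_*-t)+\alpha t\right],\qquad \beta=\tfrac32-\alpha\,,
\end{equation}
and the central charge is $a=dN^3A(\alpha)$.}
\medskip

Covers of every degree exist, so each rational $t$ in this interval gives infinitely many solutions. The number of punctures grows with $d$, and they contribute to $a$ at the same order as the genus.

\subsection{The $\mathcal{N}=2$ geometry}\label{sec:N2}

The $\mathcal{N}=2$ background is determined by a solution of \cite{GM}
\begin{equation}\label{Toda}
\Delta D+\partial_y^2\e^D=-4\pi\sum_j\ell_j(y)\,\delta^{(2)}(x_j)\,,\qquad \Delta=4\partial_z\partial_{\bar z}\,,
\end{equation}
on $\C\times(-1,1)$. Here $\e^D|\dd z|^2$ is a metric on $\C$ for each $y$. It is even in $y$ and vanishes linearly at $y=\pm1$.

The regularity of this solution is best described on a complex surface $X$. Away from the punctures $X$ is the total space of the canonical bundle of $\C$, with fibre coordinate $w_1$. Near a puncture at $z=0$ it is the toric orbifold covered by charts $\mathbf{C}^2/\mathbf{Z}_{k_i}$, $i=1,\dots,I$, with
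\begin{equation}\label{charts}
z=b_+^{\,n_i}\,b_-^{\,n_{i+1}}\,,\qquad zw_1=b_+b_-\,,
\end{equation}
where $b_\pm$ have opposite $\mathbf{Z}_{k_i}$ charges. The fibre over the puncture is a chain of curves $E_i=\{b_+=0\}$. The curve $E_I$ meets the zero section and $E_1$ is non-compact. The form $\dd z\wedge\dd w_1=k_i\,\dd b_+\wedge\dd b_-$ has no zeros or poles.

In Appendix~\ref{app:Toda} we prove that \eqref{Toda} has a solution with two properties. We use $\dd^c=\ii(\bar\partial-\partial)$.
\begin{itemize}
\item[(i)] The relation $|w_1|^2=\e^{D(z,y)}$ defines $s=y^2$ as a smooth function on a compact region $X_0\subset X$. It vanishes to first order on $\partial X_0$, equals $1$ on the zero section, and equals $y_i^2$ at the origin of the $i$th chart.
\item[(ii)] The following is a K\"ahler form on the orbifold $X_0$, smooth up to the boundary:
\begin{equation}\label{omegaX}
\omega_X=V\,\ii\,\dd z\wedge\dd\bar z-2\,\dd s\wedge\left(\dd\arg w_1-\tfrac12\dd^c_\C D\right),\qquad V=\e^D-y\,\partial_y\e^D\,.
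\end{equation}
\end{itemize}
The moment map of $\partial_1$ is $2(1-s)$. The symplectic potential $U(z,s)$, defined locally on $\C$, satisfies
\begin{equation}\label{U}
U_s=-2D\,,\qquad -U_{z\bar z}=V=\e^D(1+sU_{ss})\,,\qquad |\partial_1|^2=8/U_{ss}\,.
\end{equation}

\subsection{The BPS equation}\label{sec:BPS}

Consider $X\times\mathbf{C}^2$ with additional coordinates $w_2$ and $w_0$, rotated by $\partial_2$ and $\partial_0$. Fix $\alpha,\beta>0$ with $\alpha+\beta=\frac32$ and let $\xi=\alpha\partial_1+\beta\partial_2+\partial_0$. The complexification of $\xi$ contains a dilatation, which rescales $(|w_1|^2,|w_2|^2,|w_0|^2)$ with weights $(\alpha,\beta,1)$. On $X_0\times\mathbf{C}^2$ take the K\"ahler form
\begin{equation}
\frac{\omega_X}{2\alpha}+\frac{\ii}{\beta}\,\dd w_2\wedge\dd\bar w_2+\ii\,\dd w_0\wedge\dd\bar w_0\,,
\end{equation}
with moment maps $s_1=(1-s)/\alpha$, $s_2=|w_2|^2/\beta$ and $s_0=|w_0|^2$. The level set
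\begin{equation}\label{level}
\alpha s_1+\beta s_2+s_0=1
\end{equation}
is the hypersurface $s=|w_2|^2+|w_0|^2$, for every $\alpha$. K\"ahler reduction gives a K\"ahler form $\omega_\alpha$ transverse to $\xi$. This is a local construction, so $\xi$ may be irrational. We extend $\omega_\alpha$ and the $s_a$ off the hypersurface by invariance under the dilatation.

The internal space is the real slice
\begin{equation}
M=\left\{\,s=|w_2|^2+w_0^2\,,\ \ w_0\in\mathbf{R}\,\right\}.
\end{equation}
It is a closed orbifold, and an $S^4$ bundle over the complement of the punctures. Its singularities are the origins of the charts \eqref{charts} times the spheres $|w_2|^2+w_0^2=y_i^2$. The dilatation identifies the half $w_0>0$ of $M$ with the slice $w_0=1$. This slice is the Calabi-Yau threefold $Z=X\times\mathbf{C}$, with $\Omega=\dd z\wedge\dd w_1\wedge\dd w_2$.

Let $\varphi$ be a function on $M$ invariant under $\partial_1$, $\partial_2$ and $w_0\to-w_0$. All functions on $M$ below have these symmetries unless stated otherwise. Extend $\varphi$ by invariance under $\partial_0$ and the dilatation. Choose a two-form $\Theta$ on $\C$ with integral $2\pi$, supported away from the punctures. A configuration consists of $\varphi$ and three real numbers $(c,\alpha,t)$, and has
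\begin{equation}\label{config}
s_a\to s_a+\frac{\partial\varphi}{\partial\log|w_a|^2}\,,\qquad m=s_1-s_2\,,\qquad \omega=\omega_\alpha+\ddb\varphi+(c+tm)\,\Theta\,.
\end{equation}
The new moment maps still obey \eqref{level}, and we require $\omega$ to be transversally positive.

The last term in \eqref{config} implements the twist. Write locally $\Theta=\ddb\Upsilon$, and let $F$ be a potential for $\omega_\alpha+\ddb\varphi$ on $Z$. Then $F(z,|w_1|^2\e^{t\Upsilon},|w_2|^2\e^{-t\Upsilon})+c\Upsilon$ is a K\"ahler potential on $Z$ twisted by a line bundle of curvature $t\Theta$. The form $\omega$ is its K\"ahler form, written at each point in a gauge with $\Upsilon=\dd\Upsilon=0$. The twisted space exists globally on $\C'$ when $td$ is an integer, but \eqref{config} makes sense on $\C$ for all real $t$.

As we show in Appendix~\ref{app:BPS}, supersymmetry reduces to
\begin{equation}\label{MA}
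\boxed{~~\frac{\omega^3}{3!}=4\,s_0^{5/2}\,|\Omega|^2~~}
\end{equation}
on $Z$, where $|\Omega|^2$ is the product of the forms $\ii\,\dd x\wedge\dd\bar x$ for $x=z,w_1,w_2$. Let $u(z,s_1,s_2)$ be the Legendre transform of $F$ with respect to $\log|w_1|^2$ and $\log|w_2|^2$. Then \eqref{MA} reads
\begin{equation}\label{Bah}
V\equiv-u_{z\bar z}+(c+tm)\Theta_{z\bar z}=4\,s_0^{5/2}\,\e^{u_1+u_2}\det(u_{ab})\,,
\end{equation}
which up to normalization is equation (3.13) of \cite{Bah15}.

The advantage of \eqref{MA} is that it is regular on all of $M$. On $X\times\mathbf{C}^2$ its right hand side is $4(s_0/|w_0|^2)^{5/2}|\iota_\xi(\Omega\wedge\dd w_0)|^2$, and the ratio $s_0/|w_0|^2$ stays positive at $w_0=0$. Therefore
\begin{equation}\label{cF}
\cF(\varphi,c,\alpha,t)=\log\frac{\omega^3}{24\,s_0^{5/2}|\Omega|^2}
\end{equation}
is a function on $M$. It depends smoothly on the parameters, on the first two derivatives of $\varphi$, and near $w_0=0$ on $w_0^{-1}\partial_{w_0}\varphi$. By Hardy's inequality \eqref{Hardy} the last expression costs two derivatives. So $\cF$ is a smooth map from the Sobolev space $H^{\nu+2}(M)$ and the parameters to $H^\nu(M)$. We fix $\nu=12$.

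The $\mathcal{N}=2$ solution is $\varphi=c=t=0$, $\alpha=\frac12$. Indeed, in this case $s=s_0+s_2$ and
\begin{equation}\label{uN2}
u=s_0(\log s_0-1)+s_2(\log s_2-1)+U(z,s)\,.
\end{equation}
This gives $\e^{u_1+u_2}=s_2s_0^{-3/2}\e^D$ and $\det(u_{ab})=(1+sU_{ss})/(4s_0s_2)$, so \eqref{Bah} follows from \eqref{U}.

\subsection{Uplift to eleven dimensions}\label{sec:uplift}

Let $g$ be the transverse K\"ahler metric of a solution, and $\cH=\partial s_0/\partial\log|w_0|^2$. On $Z$ we have $\cH=\frac12|\alpha\partial_1+\beta\partial_2|^2$. Define on $M$
\begin{equation}\label{warp}
4\,\e^{-6\lambda}=\frac{s_0-\cH}{s_0^2}=\frac{\partial}{\partial|w_0|^2}\frac{|w_0|^2}{s_0}\,,\qquad \vartheta=-\frac12\,\dd^c\log\frac{s_0}{|w_0|^2}\,.
\end{equation}
Provided the first expression is positive, the eleven-dimensional solution is
\begin{equation}\label{11d}
\begin{gathered}
\dd s_{11}^2=\e^{2\lambda}\left(\dd s^2_{\mathrm{AdS}_5}+\dd s_6^2\right),\qquad \dd s_6^2=\tfrac12\e^{-6\lambda}g+\tfrac14\vartheta^2\,,\\
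\e^{3\lambda}\star_6G=\tfrac12\,\dd(\e^{6\lambda}\vartheta)-2\omega\,.
\end{gathered}
\end{equation}
Every ingredient is regular on the orbifold $M$. The pull-back of $g$ degenerates only at $w_0=0$ and only along $\alpha\partial_1+\beta\partial_2$, where $\vartheta$ takes the value one. Hence $\dd s_6^2$ is positive definite. For $\varphi\in H^{14}$ the fields are at least $C^5$. They solve the field equations on $M$, which are elliptic in harmonic coordinates \cite{DK}, and so they are smooth.

For the $\mathcal{N}=2$ solution, inverting the Hessian of \eqref{uN2} in the variables $(s_0,s_2)$ gives
\begin{equation}\label{h}
u^{ab}=s_a\delta_{ab}-\frac{s_as_b}{h}\,,\qquad h=s+\frac1{U_{ss}}\,.
\end{equation}
Thus $\cH=s_0-s_0^2/h$ and $\e^{6\lambda}=4h$. By \eqref{U}, $h$ is smooth and strictly positive. The positivity of \eqref{warp} therefore also holds for all nearby configurations.

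\section{Central charges from the anomaly polynomial}\label{sec:anomaly}

Before solving \eqref{MA} we recall what field theory predicts, following \cite{BN,BBG}. For the trial R-symmetry with mixing parameter $\epsilon$, a smooth surface with degrees $(2\mathbf{g}-2-t,\,t)$ contributes
\begin{equation}
\mathrm{Tr}R^3=\tfrac12N^3(1-\epsilon^2)\left[(2\mathbf{g}-2-t)(1-\epsilon)+t(1+\epsilon)\right]
\end{equation}
at leading order. A puncture adds $(1+\epsilon^3)n_v-\frac14(1+\epsilon)^3n_h$. Here $n_v=\sum_k(2k-1)p_k$, where $p_k$ is $k$ minus the number of the row containing the $k$th box, and $n_h-n_v=O(N)$ at fixed shape. Since $p_k=N\int_0^{k/N}\ell\,\dd y+O(1)$, we have
\begin{equation}
n_v=N^3\int_0^1(1-y^2)\,\ell(y)\,\dd y+O(N^2)\,,
\end{equation}
and the puncture adds $\frac34n_v(1-\epsilon^2)(1-\epsilon)$. The linear anomaly is subleading. With $\alpha=\frac34(1+\epsilon)$ the trial central charge $\frac9{32}\mathrm{Tr}R^3$ is then $N^3A(\alpha)$, and on $\C'$ it is $d$ times larger. Maximizing it \cite{IW} gives
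\begin{equation}\label{afinal}
a=d\,\chi_*N^3\,\frac{(1+3\mathfrak{z}^2)^{3/2}+9\mathfrak{z}^2-1}{96\,\mathfrak{z}^2}\,,\qquad \mathfrak{z}=1-\frac{2t}{\chi_*}\,.
\end{equation}
The same function was obtained by localization in \cite{CLS}.

The conical prescription of \cite{BBG} assigns to a puncture the deficit $1-r/N=\int_0^1\ell\,\dd y$. It therefore gives \eqref{afinal} with $\chi_0$ in place of $\chi_*$. Both $\ell$ and $1-y^2$ are non-increasing, so Chebyshev's integral inequality gives $\chi_*\geq\chi_0$, with equality only if every diagram is a rectangle. For example, put half of the boxes in rows of length two and the rest in rows of length one. This puncture contributes $\frac{11}{32}$ to $\chi_*$ and $\frac{8}{32}$ to $\chi_0$. Since $A$ increases with $\chi_*$, the approximation underestimates $a$ at order $N^3$.

\section{Turning on the twist}\label{sec:twist}

We now solve $\cF=0$ for small $t$. We first derive two necessary conditions on the parameters, then determine the zero modes of the linearized equation, and finally show that the two conditions are sufficient.

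\subsection{Two integral constraints}

Let $\sigma=w_0(s_0/|w_0|^2)^{1/2}$, so that $\sigma^2=s_0$ and $\sigma$ is an odd coordinate near $w_0=0$. The volume forms $s_0^{-5/2}\omega^3$ and $|\Omega|^2$ on $Z$ are $\sigma^{-4}$ times regular even densities on $M$. The integral of an even function against either of them over $\sigma>\delta$ is a combination of $\delta^{-3}$, $\delta^{-1}$, a constant and terms that vanish with $\delta$. We call the constant the finite part. It is bounded by the $C^4$ norm of the function. The finite part of the divergence of a reflection-invariant vector field is zero, because its flux through $\sigma=\delta$ contains only odd powers of $\delta$.

Let $Y_R$ and $Y_F$ be the vector fields on $Z$ that rescale $(|w_1|^2,|w_2|^2)$ with weights $(\alpha,\beta)$ and $(1,-1)$. Both extend to reflection-invariant vector fields on $M$. Their divergences with respect to $|\Omega|^2$ are $\frac32$ and $0$. We also have $Y_R(s_0)=-\cH$, and $Y_R(m)=-Y_F(s_0)$ by the symmetry of second derivatives of $F$. Taking the divergences of $Y_R$, of $mY_R+s_0Y_F$ and of $s_0Y_R$ we find, for every configuration,
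\begin{equation}\label{Stokes}
\fp\int_Z|\Omega|^2=\fp\int_Zm\,|\Omega|^2=\fp\int_Z\left(\tfrac32s_0-\cH\right)|\Omega|^2=0\,.
\end{equation}

The push-forward of $\omega^3/3!$ to the triangle $s_0,s_1,s_2\geq0$ is $(2\pi)^3\cV\,\dd s_1\dd s_2$, with $\cV=\frac1{2\pi}\int_\C V\,\ii\,\dd z\wedge\dd\bar z$. By the Duistermaat-Heckman theorem \cite{DH}, $\cV$ is continuous and does not depend on $\varphi$. For the function $V$ in \eqref{omegaX} the Toda equation gives $\partial_yV=y\Delta D$, and the Gauss-Bonnet theorem then gives $\partial_y\cV=4y\chi(y)$. After rescaling by $1/2\alpha$ and adding the twist,
\begin{equation}
\cV=\kappa-\frac2\alpha\int_{\sqrt{1-\alpha s_1}}^1y\,\chi(y)\,\dd y+tm\,.
\end{equation}
The constant $\kappa$ differs from $c$ by a function of $\alpha$, and we use it in place of $c$.

Write $J_\mu[f]=\int s_0^\mu f\,\dd s_1\dd s_2$ for the integral over the triangle, continued analytically in $\mu$. At half-integer $\mu$ this is the finite part. By \eqref{cF} and \eqref{Stokes},
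\begin{equation}\label{If}
I_f\equiv J_{-5/2}[f\cV]=\frac1{(2\pi)^3}\,\fp\int_Zf\left(1-\e^{-\cF}\right)s_0^{-5/2}\,\frac{\omega^3}{3!}\,,\qquad f=1,\,m\,.
\end{equation}
The left hand side depends only on $(\kappa,\alpha,t)$, and it must vanish on a solution. Integrating first over $s_2$ and then by parts gives
\begin{equation}\label{Jmu}
\begin{aligned}
J_\mu[\cV]&=\frac{1}{\alpha\beta(\mu+1)(\mu+2)}\left[\kappa-\frac2\alpha\int_0^1y^{2\mu+5}\chi\,\dd y+\frac{t}{\mu+3}\Big(\frac1\alpha-\frac1\beta\Big)\right],\\
J_\mu[s_2\cV]&=\frac{J_{\mu+1}[\cV-ts_2]}{\beta(\mu+1)}\,,\qquad J_\mu[s_2]=\frac1{\alpha\beta^2(\mu+1)(\mu+2)(\mu+3)}\,.
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{I1}
I_1=\frac{4(\kappa-\kappa_*)}{3\alpha\beta}\,,\qquad \kappa_*=\frac{2(\chi_0-t)}{\alpha}+\frac{2t}{\beta}\,.
\end{equation}
By \eqref{level} we also have $\alpha I_m=I_1-J_{-3/2}[\cV]-\frac32J_{-5/2}[s_2\cV]$. Setting $\kappa=\kappa_*$ in \eqref{Jmu} we obtain
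\begin{equation}\label{Im}
J_{-3/2}[\cV]=-\frac{16\,A}{(\alpha\beta)^3}\,,\qquad I_m=\frac{16}{3(\alpha\beta)^3}\,\frac{\dd A}{\dd\alpha}\,,
\end{equation}
with $A$ as in \eqref{A}. So the second constraint is the extremization of the trial central charge. At the $\mathcal{N}=2$ point $A'=0$ and $A''=-\chi_*\neq0$. It follows that the Jacobian $\partial(I_1,I_m)/\partial(\kappa,\alpha)$ is invertible there.

\subsection{Zero modes}\label{sec:zero}

Let $\langle\cdot,\cdot\rangle$ denote half the inverse metric. The derivative of $\cF$ with respect to $\varphi$ at the $\mathcal{N}=2$ solution is the Laplacian with weight $s_0^{-5/2}$,
\begin{equation}
\cP\varphi=\tfrac12\Delta_g\varphi-\tfrac52\langle\dd\log s_0,\dd\varphi\rangle\,.
\end{equation}
In Appendix~\ref{app:Fred} we prove that $\cP:H^{\nu+2}\to H^\nu$ is Fredholm of index zero and that its kernel consists of smooth functions. Here we show that the kernel is spanned by $1$ and $m$.

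Linearize \eqref{Bah} with $\delta u=-\varphi$ and use \eqref{h}. In the coordinates $(z,s_0,s_2)$, with subscripts denoting derivatives, we find
\begin{equation}\label{Pexp}
\cP\varphi=\frac{\varphi_{z\bar z}}{V}+s_0\varphi_{00}-\frac32\varphi_0+s_2\varphi_{22}+\varphi_2-\frac1h\,\cE(\cE-1)\varphi\,,\qquad \cE=s_0\partial_{s_0}+s_2\partial_{s_2}\,.
\end{equation}
This operator annihilates $1$ and $m=2-2s_0-3s_2$.

The key point is that $V$ and $h$ depend only on $z$ and $s=s_0+s_2$, so they commute with
\begin{equation}
\cD=\partial_{s_0}-\partial_{s_2}\,.
\end{equation}
By Whitney's theorem on even functions \cite{Whitney}, a smooth invariant function on $M$ is the restriction of a smooth function of a point in $X$ and of $(s_0,s_2)$. Hence $\cD$ preserves smoothness on $M$, also over the punctures. We have $\cD\cE=(\cE+1)\cD$, and moving $\cD$ through the other terms of \eqref{Pexp} raises the coefficients of $\varphi_0$ and $\varphi_2$ by one. By \eqref{h}, $\langle\dd\log s_a,\dd\varphi\rangle=\varphi_a-\cE\varphi/h$ for $a=0,2$. Therefore
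\begin{equation}\label{intertwine}
\cD^j\cP=\cP_j\cD^j\,,\qquad \cP_j=\cP+j\,\langle\dd\log(s_0s_2),\dd\,\cdot\,\rangle-\frac{j(j-1)}{h}\,.
\end{equation}
Now let $\cP\varphi=0$. We argue in three steps.

First take $j=2$. The operator $\cP_2+2/h$ is the Laplacian with weight $s_0^{-1/2}s_2^2$. Unlike the original weight, this one defines a smooth non-negative density on $M$. For $f=\cD^2\varphi$ we can then integrate $f\cP_2f=0$ by parts and obtain
\begin{equation}
\int_Z\left(\langle\dd f,\dd f\rangle+\frac{2f^2}{h}\right)s_0^{-1/2}s_2^2\,\omega^3=0\,.
\end{equation}
So $\cD^2\varphi=0$, and $\cD\varphi$ is a smooth function on $X_0$.

Next take $j=1$. On functions of $(z,s)$ the operators $\langle\dd\log s_0,\dd\,\cdot\,\rangle$ and $\langle\dd\log s_2,\dd\,\cdot\,\rangle$ coincide. On such functions $\cP_1$ is therefore the Laplacian with weight $s_0^{-1/2}$, and the same integration shows that $\cD\varphi$ is constant. Since $\cD m=1$, after subtracting a multiple of $m$ we may assume that $\varphi$ itself is a smooth function on $X_0$.

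Finally set $f=\frac12\varphi_s$, the derivative being taken at fixed $z$. This is bounded. Indeed, it is a constant times $Y(\varphi)/|\partial_1|^2$, where $Y$ rescales $w_1$, and the numerator vanishes to second order on the fixed locus of $\partial_1$. Using $V(1-s/h)=\e^D$, the equation $\cP\varphi=0$ becomes
\begin{equation}\label{linToda}
\varphi_{z\bar z}=(1-y\partial_y)(\e^Df)\,.
\end{equation}
One more $s$ derivative gives $\Delta f+\partial_y^2(\e^Df)=0$ on $(\C\setminus\{x_j\})\times(-1,1)$. Since $\e^Df$ vanishes at $y=\pm1$, the comparison principle of Appendix~\ref{app:comp}, applied to $\pm f$, gives $f=0$. Then $\varphi$ is a bounded harmonic function of $z$ by \eqref{linToda}, and so it is constant. This proves the claim.

\subsection{Existence of the solutions}

Restrict $\varphi$ to the $L^2$ complement of the two zero modes, and consider the derivative of $\cF$ with respect to $(\varphi,\kappa,\alpha)$ at the $\mathcal{N}=2$ point. We have removed two dimensions from the domain of $\cP$ and added two, so this derivative is Fredholm of index zero.

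It is also injective. Suppose that it annihilates $(\delta\varphi,\delta\kappa,\delta\alpha)$. Along the line in this direction $\cF$ vanishes to second order in $H^\nu$, and hence in $C^4$. By \eqref{If}, so do $I_1$ and $I_m$. Their Jacobian is invertible, so $\delta\kappa=\delta\alpha=0$. Then $\cP\delta\varphi=0$, and Section~\ref{sec:zero} gives $\delta\varphi=0$.

The derivative is thus an isomorphism. By the implicit function theorem there is a $t_0>0$ and, for $|t|<t_0$, a locally unique solution $(\varphi,\kappa,\alpha)$ of $\cF=0$ depending smoothly on $t$. The number $N$ does not appear in this problem. After decreasing $t_0$ we may assume that $\omega$ and \eqref{warp} are positive and that $A''(\alpha)<0$. By \eqref{I1} and \eqref{Im}, $\kappa=\kappa_*$ and $\alpha$ is the local maximum of $A$.

Now pull the solution back to $\C'$. When $td=q$ is an integer, $t\Theta$ is the curvature of a line bundle of degree $q$ on $\C'$. Twisting $M$ by this bundle gives a closed orbifold with the same local singularities, which we again call $M$. On it, \eqref{11d} is a regular supersymmetric solution.

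Rectangular punctures may also extend along $L_2$. Such a puncture is a $\mathbf{Z}_n$ orbifold point of $\C'$. If we twist by an orbifold line bundle with fractional degree $1-1/n$ at this point, then $\mathbf{Z}_n$ acts on $w_2$ rather than on $w_1$. Invariant functions do not see the difference. The same solutions therefore describe this case, with $td=q+\sum(1-1/n)$ summed over these punctures.

\section{Fluxes and central charges}\label{sec:flux}

\subsection{Flux quantization}

Over a puncture the fibre of $M$ is a union of four-cycles $\Gamma_i$, swept out by the spheres $|w_2|^2+w_0^2=s$ over the curves $E_i$. These cycles and the generic $S^4$ generate $H_4(M)$. This follows from the Mayer-Vietoris sequence, since the neighborhood of each singular fibre is bounded by $S^1\times S^4$, which has no third homology.

It was shown in \cite{BGS} that $G$ has an equivariantly closed completion with respect to $\frac23(\alpha\partial_1+\beta\partial_2)$ whose zero-form part is $\sigma/9$. On the $S^4$ the fixed points are at $\sigma=\pm1$, with weights $\frac23\alpha$ and $\frac23\beta$. On $\Gamma_i$ they are at $\sigma=\pm y_i$ and, for $i>1$, at $\sigma=\pm y_{i-1}$. The weight along $E_i$ is $n_i$ times larger than on the $S^4$. The fixed point values of $\sigma$ do not depend on $\varphi$, and localization gives
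\begin{equation}
\int_{S^4}G=\frac{(2\pi)^2}{2\alpha\beta}\,,\qquad \int_{\Gamma_i}G=\frac{y_i-y_{i-1}}{n_i}\int_{S^4}G\,.
\end{equation}
We fix the overall scale by $\ell_p^{-3}=4\pi\alpha\beta N$. The periods of $G/(2\pi\ell_p)^3$ are then $N$ and $r_i$. They are integers, and together with the orbifold singularities they reproduce the Young diagrams.

\subsection{Central charges and M2-brane operators}

The holographic central charge is $a=\frac12(2\pi)^{-6}\ell_p^{-9}\int_M\e^{9\lambda}\mathrm{vol}_6$ \cite{BGS}. From \eqref{warp} and \eqref{11d},
\begin{equation}
\e^{9\lambda}\mathrm{vol}_6=\frac1{64}\,(s_0-\cH)\,s_0^{-5/2}\,\frac{\omega^3}{3!}\,.
\end{equation}
On a solution the last identity in \eqref{Stokes} lets us replace $\cH$ by $\frac32s_0$ under the finite part. Including both halves of $M$ and the degree of the cover, and using \eqref{Im},
\begin{equation}
\int_M\e^{9\lambda}\mathrm{vol}_6=-\frac{(2\pi)^3d}{64}\,J_{-3/2}[\cV]=\frac{(2\pi)^3d\,A}{4(\alpha\beta)^3}\,.
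\end{equation}
Hence $a=dN^3A(\alpha)$, in agreement with \eqref{afinal}. This completes the proof of the result stated in Section~\ref{sec:setup}.

An M2-brane wrapping the copy of $\C'$ at $\sigma=1$ is dual to a chiral operator \cite{GM,BBBW}. There $\e^{3\lambda}=2$ and $\int\omega=2\pi\kappa d$, so its dimension is
\begin{equation}
\Delta(\mathcal{O}_{M2})=\frac1{(2\pi)^2\ell_p^3}\int_{\C'}\e^{3\lambda}\mathrm{vol}_2=dN\left[\beta(\chi_0-t)+\alpha t\right].
\end{equation}
This involves $\chi_0$, whereas $\alpha$ and $a$ are determined by $\chi_*$. For a non-rectangular diagram the solution thus sees two different averages of the shape, and a single cone angle cannot represent both.

\section{Discussion}

We have shown that every Young diagram is realized as a puncture in compact $\mathcal{N}=1$ AdS$_5$ solutions of M-theory with non-zero flavor flux. For these backgrounds the existence assumption behind the localization computation of \cite{CLS} is now justified. Several questions remain.

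The most important one is the full range of twists. The constraints of Section~\ref{sec:twist} and the argument of Appendix~\ref{app:Fred} apply at any smooth regular solution of this form. The relation \eqref{intertwine}, however, uses the $\mathrm{SU}(2)$ R-symmetry of the starting point, and we have no a priori estimates for \eqref{MA}. We have therefore not shown that the solutions persist to the other twists of \cite{BBBW}. The same ingredients are missing for solutions with non-rectangular punctures along both $L_1$ and $L_2$, which are not close to an $\mathcal{N}=2$ background.

It would also be useful to bound $t_0$ uniformly over surfaces of bounded geometry. This would remove the need for covers and would allow, for instance, a single puncture on a surface of large genus.

Finally, the formulation of Section~\ref{sec:BPS} should extend to the locally $\mathcal{N}=1$ punctures of \cite{BC,CLS}, where $Z$ is a partial resolution of $\mathbf{C}^3/\mathbf{Z}_n$ near the puncture. The Liouville solutions of \cite{BBG} for D3- and M2-branes raise the analogous question of resolving the punctures in AdS$_3$ and AdS$_2$ horizons.

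\appendix

\section{Derivation of the BPS equation}\label{app:BPS}

We use the classification of \cite{GMSW}, with unit AdS radius and with the coordinate $y$ of that paper renamed $\sigma$. The internal metric is
\begin{equation}\label{GMSWmetric}
\dd s_6^2=\e^{-6\lambda}\left(\hat g+\sec^2\!\zeta\,\dd\sigma^2\right)+\tfrac19\cos^2\!\zeta\,(\dd\psi+\rho)^2\,,\qquad 2\sigma=\e^{3\lambda}\sin\zeta\,.
\end{equation}
Here $\hat g$ is a $\sigma$-dependent K\"ahler metric, with K\"ahler form $\hat J$, on a fixed complex surface. Supersymmetry and the field equations hold if and only if
\begin{equation}\label{GMSWeq}
\rho=-\tfrac12\dd_4^c\log\big(\sqrt{\hat g}\cos^2\!\zeta\big)\,,\quad \partial_\sigma\hat J=-\tfrac23\sigma\,\dd_4\rho\,,\quad \partial_\sigma\log\big(\sqrt{\hat g}\cos^2\!\zeta\big)=-\frac{3\tan^2\!\zeta}{\sigma}\,,
\end{equation}
with the flux
\begin{equation}\label{GMSWflux}
\e^{3\lambda}\star_6G=\tfrac13\,\dd\big(\e^{6\lambda}\cos^2\!\zeta\,(\dd\psi+\rho)\big)-4\hat J+\tfrac83\,\sigma\,\dd\sigma\wedge(\dd\psi+\rho)\,.
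\end{equation}

On the twisted threefold $Z$ the vector $\xi$ acts as $\alpha\partial_1+\beta\partial_2$, and $\Omega$ has charge $\frac32$. Where $\xi\neq0$, choose holomorphic coordinates with $\xi=\partial/\partial\,\mathrm{Im}\,\varpi$ and $\Omega=\e^{3\varpi/2}\dd\varpi\wedge\dd x^1\wedge\dd x^2$. With $\tau=2\,\mathrm{Re}\,\varpi$, the K\"ahler potential satisfies $F_\tau=1-s_0$ and $F_{\tau\tau}=\cH$. Define $K(x,s_0)$ by
\begin{equation}
2K=F-\tau(1-s_0)+s_0(\log s_0-1)\,,
\end{equation}
and let primes denote $s_0$ derivatives. Then $2K'=\tau+\log s_0$ and $1-2s_0K''=s_0/\cH$. Put
\begin{equation}
\hat J=\ddb K\,,\qquad \cos^2\!\zeta=\cH/s_0\,,\qquad \psi=\tfrac32\,\mathrm{Im}\,\varpi\,,\qquad \rho=-\tfrac32\,\dd_4^cK'\,.
\end{equation}
The determinant of the complex Hessian of $F$ is $4\cH\det K_{i\bar\jmath}$. So \eqref{MA} states that $\sqrt{\hat g}\cos^2\!\zeta$ is a constant times $\e^{3K'}$. Together with $\tan^2\!\zeta=-2s_0K''$ and $s_0=\sigma^2$, this gives all three equations \eqref{GMSWeq}.

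In terms of $\eta=\frac23(\dd\psi+\rho)$ we have
\begin{equation}
g=2\hat g+\frac{\dd s_0^2}{2\cH}+2\cH\eta^2\,,\qquad \omega=2\hat J-\dd s_0\wedge\eta\,,\qquad \vartheta=\cos^2\!\zeta\,\eta\,.
\end{equation}
Substituting in \eqref{GMSWmetric} and \eqref{GMSWflux} gives \eqref{warp} and \eqref{11d}. The field equations extend to all of $M$ by continuity.

The remaining spinor bilinear of \cite{GMSW}, $\hat\Omega\cos\zeta$, is proportional to $s_0^{3/4}\iota_\xi\Omega$. This equals $(s_0/|w_0|^2)^{3/4}\iota_\xi\Omega$ on $M$ and is globally defined. The Killing spinor is thus determined up to sign wherever $\xi\neq0$, and this fixes the spin structure. The zeros of $\xi$ have codimension at least four, so the spinor, being parallel for a smooth connection, extends across them.

\section{The Toda equation}\label{app:Toda}

Here we construct the solution described in Section~\ref{sec:N2}. Its expected local form is due to \cite{GM}. Boundary value problems for the Toda equation without line sources were solved in \cite{LL,CL}. The comparison principle and the lift to higher dimension used below appear in that work, and we adapt them to the presence of sources.

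\subsection{A comparison principle}\label{app:comp}

Let $B$ be either $\C$ or a disc around a puncture. Let $f$ and $v$ be smooth on $(B\setminus\{x_j\})\times(y_-,y_+)$, with $v$ a positive function times $f$, and with $f<0$ on $\partial B$. Suppose that
\begin{equation}\label{Kato}
\Delta f+\partial_y^2v\geq0\,,\qquad \int\sup_{|z|=\varrho}f_+\,\dd y=o\big(\log\varrho^{-1}\big)\quad\text{at each puncture}\,,
\end{equation}
where $f_+=\max(f,0)$. Suppose also that $|v|$ is bounded by an integrable function of $z$ alone. \emph{If $v\leq0$ at $y=y_\pm$, then $v\leq0$ everywhere.}

To see this, apply Kato's inequality in $z$ and in $y$ to get $\Delta f_++\partial_y^2v_+\geq0$ as distributions. Test this against a non-negative function of $y$ times a cutoff which is a smooth function of $\log|z|/\log\delta$ and interpolates between $|z|=\delta^2$ and $|z|=\delta$. The Laplacian of the cutoff is $O(|z|^{-2}\log^{-2}\delta)$, so its contribution vanishes as $\delta\to0$ by \eqref{Kato}. Hence $\int_Bv_+$ is convex in $y$. It is non-negative and vanishes at both ends, so it is zero.

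Taking $f=D_1-D_2$ and $v=\e^{D_1}-\e^{D_2}$, this compares a subsolution $D_1$ with a supersolution $D_2$.

\subsection{Existence and bounds}

We first smooth the sources, keeping the delta functions non-negative and the $\ell_j$ even and non-increasing in $|y|$. Let $\e^\gamma|\dd z|^2$ be the hyperbolic metric on $\C$, with $\Delta\gamma=2\e^\gamma$. Write $\e^D=(1-y^2)\e^{\gamma+f}$ and regard $y$ as the height function on a unit $S^4$. Then \eqref{Toda} becomes an equation on the closed manifold $\C\times S^4$,
\begin{equation}\label{S4}
\Delta_\C f+(\Delta_{S^4}-2)\,\e^f+2+\mathcal{J}=0\,,
\end{equation}
where $\mathcal{J}\geq0$ is the smoothed source. The maximum principle gives $1\leq\e^f\leq1+\frac12\sup\mathcal{J}$. The equation is then uniformly elliptic in divergence form, and the De Giorgi and Schauder estimates bound all derivatives. The adjoint of its linearization is $\Delta_\C+\e^f(\Delta_{S^4}-2)$, which is invertible by the maximum principle. Scaling $\mathcal{J}$ up from zero, the continuity method produces a solution which is an even function of $y$.

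We need three estimates that are uniform in the smoothing. First, the comparison principle with $f=\partial_yD$ and $v=\partial_y\e^D$ on $0<y<1$ gives
\begin{equation}\label{mono}
\partial_yD\leq0\qquad\text{for}\quad y\geq0\,,
\end{equation}
because $\partial_y\ell_j\leq0$, while $v=0$ at $y=0$ and $v<0$ at $y=1$.

Second, let $\gamma_{\bar y}$ solve the Liouville equation $\Delta\gamma_{\bar y}=2\e^{\gamma_{\bar y}}-4\pi\sum_j\ell_j(\bar y)\delta^{(2)}(x_j)$ with the same smoothing \cite{McOwen,Troyanov}. It differs from $\gamma$ plus the Green potential $\Gamma$ of the source by a uniformly bounded function. Indeed, this remainder obeys $\Delta_\C\,\phi=2\e^{\Gamma+\phi}-\mathrm{const}$ with a positive constant. Since $\ell_j<1$, $\e^\Gamma$ is bounded in some $L^p$ with $p>1$, and it is bounded below. The solution of the linear equation with $\e^\phi$ replaced by a suitable constant is therefore bounded, and its shifts are barriers for $\phi$. As $\ell_j$ is non-increasing, comparison now gives
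\begin{equation}\label{barrier}
(\bar y^2-y^2)\,\e^{\gamma_{\bar y}}\leq\e^D\leq(1-y^2)\,\e^{\gamma_0}\,,\qquad |y|<\bar y\leq1\,.
\end{equation}

Third, near a puncture set $\Psi=\int_0^yD\,\dd y'$ and $\hat\ell=\int_0^y\ell\,\dd y'$. Then $\Delta\Psi=-\partial_y\e^D-4\pi\hat\ell\,\delta^{(2)}$. By \eqref{mono}, $\Psi+2\hat\ell\log|z|$ is subharmonic in $z$, with the logarithm smoothed like the source. It is therefore bounded above by its values on a fixed circle.

By \eqref{barrier} a subsequence converges smoothly on $(\C\setminus\{x_j\})\times S^4$ as the smoothing is removed. From now on $D$ denotes the limit. The lower bound in \eqref{barrier} gives $\e^D\geq C^{-1}(y_i^2-y^2)|z|^{-2\ell}$ on the $i$th segment $y_{i-1}<y<y_i$. Integrating its logarithm and combining with the third estimate,
\begin{equation}\label{Psi}
\Psi=-2\hat\ell(y)\log|z|+O(1)\qquad\text{uniformly for}\quad 0\leq y\leq1\,.
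\end{equation}
Since $\Psi$ is concave in $y$, we have $D(y)\leq(\Psi(y)-\Psi(y-\delta))/\delta$. Consequently
\begin{equation}\label{segment}
D=-2\ell(y)\log|z|+O(1)
\end{equation}
on compact subsets of each open segment. By \eqref{barrier} this also holds across $y=0$. Finally, compare $\e^D$ on $\C\times(1-\delta,1)$ with the supersolution $C(1-y^2)\e^{\gamma_1}$, for $C$ large. This shows that \eqref{segment} holds up to $y=1$ after subtracting $\log(1-y^2)$.

\subsection{Regularity}

\emph{The segments.} On the $i$th segment let $\tilde z=z^{1/n_i}$, and define $\tilde w$ and $\tilde D$ by $\tilde w\,\dd\tilde z=w_1\dd z$ and $\e^{\tilde D}|\dd\tilde z|^2=\e^D|\dd z|^2$. Then $(\tilde z,\tilde w)$ are local coordinates on $X$ along $E_i$. By \eqref{segment}, $\tilde D$ is a bounded solution of the source-free equation away from $\tilde z=0$. This line has zero capacity, so $\tilde D$ extends across it and is smooth. Near $y=1$ the same argument applies to \eqref{S4}, and shows that $\e^{\tilde D}/(1-y^2)$ is smooth and positive.

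The function $\partial_y\tilde D\leq0$ solves a linear elliptic equation and is not identically zero. The strong maximum principle and the Hopf lemma at $y=0$ give $\partial_s\tilde D<0$, including at $s=0$. So $|\tilde w|^2=\e^{\tilde D}$ can be solved smoothly for $s$. The same holds away from the punctures. This proves (i) and (ii) in these charts, up to $\partial X_0$ and across the zero section.

For $y>0$ it is useful to consider also the Legendre transform $F=\max_y(\Psi-y\log|w_1|^2)$. The equation $\Delta\Psi=-\partial_y\e^D$ is equivalent to $\det F_{i\bar\jmath}=\frac14$ in the coordinates $(z,w_1)$. The form $\ddb F$ has moment map $-y$, is smooth and positive in the charts above, and satisfies
\begin{equation}\label{twoforms}
\omega_X=4y\,\ddb F+\ii\,(w_1\dd z)\wedge\overline{(w_1\dd z)}\,.
\end{equation}

\medskip\noindent
\emph{The ends of the segments.} It remains to treat the origin of the $i$th chart for $i<I$. Write $n=n_i$, $n'=n_{i+1}$ and $k=n-n'$. The flat potentials $\frac k2(\Lambda|b_+|^2+\Lambda^{-1}|b_-|^2)$ with $\Lambda>0$ also have determinant $\frac14$. They define solutions $D^\Lambda$ of the Toda equation through
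\begin{equation}\label{flat}
y=y_i+\tfrac12\left(n'\Lambda|b_+|^2-n\Lambda^{-1}|b_-|^2\right),\qquad |z|^2\e^{D^\Lambda}=|b_+b_-|^2\,.
\end{equation}
These obey \eqref{segment} on both sides of $y_i$. At fixed $y$ and $\Lambda$ the moduli $|b_\pm|$ increase together, so $\partial\log|b_+b_-|/\partial\log|z|\geq1/n$. The dependence on $\Lambda$ amounts to rescaling $z$ by $\Lambda^{k/2}$. Hence $\partial D^\Lambda/\partial\log\Lambda\geq k/n$.

On the boundary of a small cylinder $|z|\leq\delta$, $|y-y_i|\leq\delta$, the difference $D-D^{1}$ is bounded. So $D^{\Lambda_1}<D<D^{\Lambda_2}$ there for $\Lambda_1$ small and $\Lambda_2$ large. Inside the cylinder the difference is $O(\log|z|^{-1})$, and it is bounded away from $y=y_i$. Thus \eqref{Kato} holds, and the inequalities extend to the whole cylinder.

It follows that the function $y$ on $X$ lies between the two functions \eqref{flat} with $\Lambda=\Lambda_1,\Lambda_2$. In particular, on the punctured coordinate axes it stays inside the open segments. The charts of the previous paragraph therefore cover the curves $E_i$ and $E_{i+1}$ right up to the origin, and $\ddb F$ is smooth on a punctured ball in $\mathbf{C}^2$.

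By \eqref{Psi}, $F$ is within a bounded distance of the maximum over $y$ of $-2\hat\ell(y)\log|z|-y\log|w_1|^2$. For $|b_\pm|<1$ this maximum is attained at $y_i$. Hence
\begin{equation}
\tilde F=F+y_i\log|w_1|^2+2\hat\ell(y_i)\log|z|
\end{equation}
is a bounded potential for $\ddb F$ on the punctured ball. It is smooth there and has constant positive determinant. By \cite{CKNS}, this Monge-Amp\`ere equation has a smooth strictly plurisubharmonic solution $F_0$ on a closed ball, with the same boundary values as $\tilde F$. Adding $\delta\log(|b_+|^2+|b_-|^2)$ to either function gives a subsolution that tends to $-\infty$ at the origin. The maximum principle and the limit $\delta\to0$ then give both $\tilde F\leq F_0$ and $F_0\leq\tilde F$.

So $\tilde F$ is smooth at the origin, and so is $y=y_i-\partial\tilde F/\partial\log|w_1|^2$. The form $w_1\dd z=n\,b_-\dd b_++n'\,b_+\dd b_-$ is holomorphic. By \eqref{twoforms}, $\omega_X$ is smooth and positive at the origin, which completes the proof of (i) and (ii).

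\section{The linearized operator}\label{app:Fred}

On invariant functions $4\cP$ is the Laplacian of the smooth metric $\e^{6\lambda}\dd s_6^2$ with weight $\sigma^{-4}\e^{-3\lambda}$. This defines an operator on all even functions on $M$. It commutes with the torus action, so it suffices to invert a shift of it on even functions. Let $r$ be the signed distance from $M_0=\{w_0=0\}$. Near $M_0$,
\begin{equation}\label{collar}
4\cP=\partial_r^2+\Delta_{M_0}-4T+r^2Q_2+Q_1\,,\qquad T=r^{-1}\partial_r\,,
\end{equation}
where $Q_j$ is a smooth reflection-invariant operator of order $j$. Such weights also occur in extension problems for fractional Laplacians of higher order \cite{Yang,CC}. We use the classical fact that $T$ shifts the Bessel coefficient by two.

For even $f$ we have $Tf(r)=\int_0^1f''(\tau r)\,\dd\tau$. Minkowski's inequality then gives Hardy's inequality
\begin{equation}\label{Hardy}
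\|Tf\|_{H^j}\leq C\|f\|_{H^{j+2}}\,.
\end{equation}
For $\Lambda\geq1$ we use the norms $\sum_{j\leq\nu}\Lambda^{2(\nu-j)}\|f\|_{H^j}^2$, in which $T$ is bounded uniformly in $\Lambda$.

Consider first the product $\mathbf{R}\times M_0$ and the operator $\cK=\partial_r^2+\Delta_{M_0}-\Lambda^2$. It is invertible, uniformly in $\Lambda$, and satisfies $T\cK=(\cK+2T)T$. The operator $\cK+2T=r^{-1}\cK\,r$ is injective, because $\cK$ is injective on tempered distributions. Given an even $f\in H^\nu$ with $\nu\geq4$, define
\begin{equation}
f_2=\cK^{-1}T^2f\,,\qquad f_1=\cK^{-1}(Tf+2f_2)\,,\qquad f_0=\cK^{-1}(f+4f_1)\,.
\end{equation}
These lie in $H^{\nu-2}$, $H^\nu$ and $H^{\nu+2}$, with uniform bounds. Applying $T$ to the equation for $f_1$ gives $(\cK+2T)(Tf_1-f_2)=0$, so $f_2=Tf_1$. Applying $T$ to the equation for $f_0$ then gives $(\cK+2T)(Tf_0-f_1)=0$, so $f_1=Tf_0$. Therefore $(\cK-4T)f_0=f$.

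Conversely, suppose $(\cK-4T)f_0=0$ with $f_0\in H^{\nu+2}$. Applying $T$ twice gives $\cK T^2f_0=0$, so $T^2f_0=0$. It follows in turn that $Tf_0=0$ and $f_0=0$. Thus $\cK-4T$ is an isomorphism from even functions in $H^{\nu+2}$ to even functions in $H^\nu$, uniformly in $\Lambda$.

Now use this inverse on a collar $|r|<\delta$, and the resolvent of an ordinary elliptic operator away from $M_0$. Patch the two with cutoffs that depend only on $r$ and are constant near $r=0$. The commutators with the cutoffs are smooth first order operators. By \eqref{collar}, this gives left and right approximate inverses of $4\cP-\Lambda^2$ with errors of norm at most $C\delta^2+C_\delta/\Lambda$. Choosing $\delta$ small and then $\Lambda$ large, we conclude that $4\cP-\Lambda^2$ is invertible.

Since $H^{\nu+2}\subset H^\nu$ is compact, $\cP$ is Fredholm of index zero. The argument works for any finite range of $\nu\geq4$ at once. Iterating $\varphi=-\Lambda^2(4\cP-\Lambda^2)^{-1}\varphi$ then shows that every zero mode is smooth.

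\end{document}
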